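\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathbf f}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\am}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\stf}{stf}
\DeclareMathOperator{\Stf}{Stf}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Knudsen-Uniform Well-Posedness and Regularity of the\\ Linear Regularized 13-Moment Equations in $L^q$}
\author{Claude}
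\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewintan, Theisen, and Torrilhon proved that the steady linear R13 equations are well-posed in $L^2$-based spaces at each fixed Knudsen number. We show that the R13 operator is an isomorphism in explicit $L^q$-based norms, with bounds independent of $\mathrm{Kn}\in(0,\infty)$. This holds on all bounded Lipschitz domains in $\R^3$ if and only if $3/2\le q\le3$, and on $C^1$ domains for all $1<q<\infty$. On smooth domains, we prove the Cattabriga-type regularity anticipated by those authors, at every order and uniformly as $\mathrm{Kn}\to0$. We also obtain optimal rates for the Stokes--Fourier limit. In particular, for regular data, velocity and temperature converge in $L^2$ with order $\mathrm{Kn}$ on every Lipschitz domain. The proof combines a reduction of the principal part to a chain of Stokes systems with a two-scale approximate inverse.
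\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded, connected Lipschitz domain with boundary $\Gamma$ and outer normal $n$. We study how solutions of the linear regularized 13-moment (R13) equations \cite{ST} depend on their data and on the Knudsen number $\eps:=\mathrm{Kn}>0$. The unknowns are the pressure $p$, the velocity $u$, the temperature $\theta$, the heat flux $s$, and the symmetric trace-free stress $\sigma$. For sources $m,b,r$, they satisfy
\begin{equation}\label{eq:R13}
\begin{gathered}
\dv u=m,\qquad \nabla p+\Div\sigma=b,\qquad \dv u+\dv s=r,\\
\tfrac45\stf\D s+2\stf\D u-2\eps\Div\Stf\D\sigma=-\tfrac1\eps\sigma,\\
\tfrac52\nabla\theta+\Div\sigma-\tfrac{12}5\eps\Div\stf\D s-2\eps\nabla\dv s=-\tfrac2{3\eps}s .
\end{gathered}
\end{equation}
Here $\stf$ and $\Stf$ are the orthogonal projections onto symmetric trace-free tensors of rank two and three. On $\Gamma$, we impose the Onsager conditions \cite{RS} in the form used in \cite{LTT,TT}. They contain wall data $u^{\rm w},p^{\rm w},\theta^{\rm w}$, an accommodation factor $\chi>0$, and a parameter $\gamma\ge0$ in the condition
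\[
u_n-u_n^{\rm w}=\gamma\,(p-p^{\rm w}+\sigma_{nn}).
\]
In the notation of \cite{LTT}, $\chi=\tilde\chi$ and $\gamma=\epsilon^{\rm w}\tilde\chi$. All these conditions are natural, and they are encoded in the weak form in Section~\ref{sec:mixed}.

\subsection{State of the art and our contribution}
Lewintan, Theisen, and Torrilhon \cite{LTT} proved that there is a unique weak solution with $(\sigma,s,p)\in H^1$ and $(u,\theta)\in L^2$. Hu, Li, and Cai \cite{HLC} then constructed stable finite elements. Hu, Lin, Liu, and Cai \cite{HLLC} extended the Hilbert space theory to non-Maxwell molecules and to the time-dependent problem.

The stability constant in \cite{LTT} grows at least like $\eps^{-3}$ as $\eps\to0$, which is the regime for which the model is derived. Higher regularity is anticipated but left open in \cite[Sec.~4.3]{LTT}, and the connection to the Stokes and Poisson problems is formal there. We are not aware of later results on these three points. We prove the following.
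\begin{enumerate}
\item \emph{Uniform well-posedness} (Theorem~\ref{thm:main}). In the explicit norms \eqref{eq:norm} and \eqref{eq:normlarge}, the R13 operator and its inverse are bounded independently of $\eps\in(0,\infty)$. This holds for $q$ in an open interval containing $[\frac32,3]$ if $\Omega$ is Lipschitz, and for $1<q<\infty$ if $\Omega$ is $C^1$. No exponent outside $[\frac32,3]$ works for all Lipschitz domains. In the norms of \cite{LTT}, the factor $\eps^{-3}$ improves to the optimal $\eps^{-1}$.
\item \emph{Regularity} (Theorem~\ref{thm:reg}). On smooth domains, $(\sigma,s,p)\in W^{k+1,q}$ and $(u,\theta)\in W^{k,q}$ for all $k\ge1$ and $1<q<\infty$ if the data have the matching regularity. The estimates are uniform as $\eps\to0$.
\item \emph{Hydrodynamic limit} (Theorem~\ref{thm:limit}). For regular data, the rescaled fluxes converge in $L^q$ with order $\eps^{1/q}$, and $(u,\theta)$ with order $\eps$. This holds for $q=2$ on every Lipschitz domain and for all $1<q<\infty$ on smooth domains.
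\end{enumerate}

The proof treats lengths below and above the mean free path separately. Below it, the system is a Neumann problem for a tensor-valued analogue of the Stokes system. We use translations as in Savar\'e \cite{Sav} and the real-variable method of Shen \cite{Shen}. To reach the endpoint $q=3$, we observe that the velocity and then each row of $\Stf\D\sigma$ solve ordinary Stokes systems. Estimating the multiplier first is an idea from the treatment of the traction problem by Dahlberg, Kenig, and Verchota \cite{DKV}.

Above the mean free path, we borrow regularity from the limit problem, as in homogenization \cite{AL} and in singularly perturbed fourth-order systems \cite{NS}. Norms of sum and intersection type, like ours, are familiar from parameter-robust preconditioning \cite{MaWi}.

\subsection{The limiting Stokes and Poisson problems}
Put $\tau=(\sigma+p\mathbf 1)/\eps$ and $z=s/\eps$, and let
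\[
g=(b,r-m)/\eps,\qquad P^{\rm w}=(u^{\rm w}-\gamma p^{\rm w}n,\ \theta^{\rm w}).
\]
For fixed $m,g,P^{\rm w}$, the formal limit of \eqref{eq:R13} is the Stokes--Fourier problem
\begin{equation}\label{eq:SF}
\begin{gathered}
\stf\tau=-2\stf\D u,\qquad z=-\tfrac{15}4\nabla\theta,\\
\dv u=m,\qquad(\Div\tau,\dv z)=g,\qquad (u,\theta)|_\Gamma=P^{\rm w}.
\end{gathered}
\end{equation}
We use four known facts about the Laplace and Stokes equations. A \emph{graph domain} is a set $D=\{x_3>\varphi(x_1,x_2)\}$ with $\varphi$ Lipschitz, and $v^*$ denotes the nontangential maximal function of $v$.
\begin{itemize}
\item[(S1)] \cite{JK,DM,MW} There is $\delta_0(\Omega)>0$ with the following property. Let $\max(q,q')<3+\delta_0$, or let $\Omega$ be $C^1$ and $1<q<\infty$. Then there is $\varrho_0\in(0,1/q)$ such that, for $\varrho\in\{0,\varrho_0\}$ and $f,f',h\in H^{\varrho,q}(\Omega)$ with $\int h=0$, the problems
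\[
-\Delta u+\nabla\varpi=\Div f,\quad\dv u=h,\qquad\qquad-\Delta\theta=\dv f'
\]
have unique solutions $u,\theta\in W_0^{1,q}$, $\varpi\in L^q$ with $\int\varpi=0$. The $H^{\varrho,q}$-norm of $(\D u,\varpi,\nabla\theta)$ is bounded by that of the data. If $\Omega$ is smooth, $\varrho=1$ is also allowed \cite{Cat}.
\item[(S2)] \cite{Ver,Ken,FKV,MW} On a graph domain, every harmonic function or homogeneous Stokes velocity $v$ with $v^*\in L^2(\partial D)$ is a double layer potential. Its density is bounded in $L^2(\partial D)$ by a constant times $\|v\|_{L^2(\partial D)}$.
\item[(S3)] \cite{Ver,FKV,MW} For the homogeneous equations in $\Omega$, the norm of $(\D u,\varpi,\nabla\theta)^*$ in $L^2(\Gamma)$ is bounded by the $H^1(\Gamma)$-norm of the Dirichlet data, where again $\int\varpi=0$.
\item[(S4)] \cite{JK} For every $q>3$, there is a bounded Lipschitz domain in $\R^3$ on which $\Delta:W_0^{1,q}\to W^{-1,q}$ is not an isomorphism.
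\end{itemize}

\subsection{Notation}
We write $q'=q/(q-1)$, $\|\cdot\|_q$ for the $L^q$-norm, and $(\cdot,\cdot)$ for the $L^2$-pairing. The spaces $H^{\varrho,q}$ are Bessel potential spaces. The operator $\Div$ acts on the last index, and $\Omega_t=\{x\in\Omega:\dist(x,\Gamma)<t\}$. For a ball $B$, the ball $\alpha B$ is its concentric dilate.

We fix an arbitrary $\eps_*\ge1$ and assume $\eps\le\eps_*$, except where large $\eps$ is treated explicitly. Constants implied by $\lesssim$ may depend on the domain and on $q,k,\chi,\gamma,\eps_*$, but never on $\eps$.

\section{A rescaled mixed formulation}\label{sec:mixed}
Let $E=\R^{3\times3}_{\rm sym}\times\R^3$, viewed as a space of $4\times3$ matrices. We group the unknowns and test functions as
\[
U=(\tau,z),\quad P=(u,\theta),\quad W=(U,P),\qquad V=(\psi,w),\quad Z=(V,Q),
\]
where $U,V$ take values in $E$ and $P,Q$ in $\R^4$. Set $\tau^\circ=\stf\tau$, $\pi(U)=\frac13\tr\tau$, and $I=(\mathbf 1,0)\in E$. Let $\bar\pi(U)$ be the mean of $\pi(U)$ over $\Omega$. Define
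\[
\A U=A(\D U)=\Big(\Stf\D\tau^\circ,\ \sqrt{\tfrac{24}{25}}\sym\D z,\ \sqrt{\tfrac{12}{25}}\dv z\Big),\qquad MU=\big(\tfrac12\tau^\circ,\tfrac4{15}z\big).
\]
On $\Gamma$, the index $t$ denotes tangential parts, and $\tau_\parallel$ is the trace-free part of the tangential $2\times2$ block of $\tau$. The boundary conditions enter through
\begin{align*}
N(U,V)={}&\tfrac1{2\chi}z_nw_n+\tfrac{12}{25}\chi\, z_t\cdot w_t+\tfrac98\chi\,\tau^\circ_{nn}\psi^\circ_{nn}+\tfrac\chi2\,\tau_\parallel:\psi_\parallel+\tfrac1\chi\,\tau_{nt}\cdot\psi_{nt}+\gamma\,\tau_{nn}\psi_{nn}\\
&-\tfrac3{20}(\psi^\circ_{nn}z_n-\tau^\circ_{nn}w_n)-\tfrac15(\psi_{nt}\cdot z_t-\tau_{nt}\cdot w_t).
\end{align*}
The bilinear forms are
\begin{align*}
c(U,V)&=\tfrac25(\psi^\circ,\D z)-\tfrac25(\tau^\circ,\D w)+\textstyle\int_\Gamma N(U,V),\\
a(U,V)&=\eps^2(\A U,\A V)+\eps\,c(U,V)+(MU,V),\\
\B(W,Z)&=a(U,V)-(P,\Div V)-(Q,\Div U).
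\end{align*}
The skew terms cancel on the diagonal, so
\begin{equation}\label{eq:cpos}
c(U,U)\gtrsim\int_\Gamma|\tau^\circ|^2+|z|^2+\gamma\tau_{nn}^2 .
\end{equation}
Let $Y^q=W^{1,q}(\Omega;E)\times L^q(\Omega;\R^4)$ and $Y_\circ^q=\{W\in Y^q:\bar\pi(U)=0\}$. Put $X^q=Y^q$ if $\gamma>0$, and $X^q=Y^q_\circ$ if $\gamma=0$. The weak problem is to find $W\in X^q$ with
\begin{equation}\label{eq:weak}
\B(W,Z)=F(Z)\qquad\forall Z\in X^{q'}.
\end{equation}
For $q=2$, this is exactly the system of \cite[Sec.~2]{LTT}. In their notation, $a=\eps\mathcal A$ and $F(Z)=\mathcal F(V)+\eps^{-1}\mathcal G(Q)$. The physical data correspond to
\begin{equation}\label{eq:phys}
F(Z)=(m,\pi(V))-\int_\Gamma P^{\rm w}\cdot Vn-(g,Q).
\end{equation}
Transposing $\B$ only changes the signs of the skew terms in $c$. All results below therefore hold for the transposed form as well, with the same proofs.

We use the norms
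\[
\|v\|_{k,q}=\sum_{j=0}^k\eps^j\|\D^jv\|_q,\qquad
[P]_q=\inf\big\{\|\D P^\flat\|_q+\|P^\sharp\|_q:\ P=P^\flat+\eps P^\sharp,\ P^\flat\in W_0^{1,q}(\Omega)\big\}.
\]
Note that $\|P\|_q\lesssim[P]_q\le\eps^{-1}\|P\|_q$. For $\eps\le1$, set
\begin{equation}\label{eq:norm}
\tn W_q=\|U-\bar\pi(U)I\|_{1,q}+\eps^{1/q}|\bar\pi(U)|+[P]_q .
\end{equation}
For $\eps>1$, let $\mathcal K=\{U:(U,0)\in X^2,\ \A U=0,\ \Div U=0\}$ and set
\begin{equation}\label{eq:normlarge}
\tn W_q=\eps\dist_{W^{1,q}}(U,\mathcal K)+\eps^{1/2}\|U\|_q+\eps^{-1}\|P\|_q .
\end{equation}
The space $\mathcal K$ is finite-dimensional by Lemma~\ref{lem:korn}. The two expressions are uniformly equivalent for $1\le\eps\le\eps_*$, so we work with \eqref{eq:norm} whenever $\eps\le\eps_*$. The norm dual to $\tn\cdot_{q'}$ is denoted by $\|\cdot\|_{*,q}$.

A decomposition $P=P^\flat+\eps P^\sharp$ as above is called a \emph{splitting}. A \emph{datum} is a triple $\f=(f_0,f_1,f_2)$ of tensor fields, acting by
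\[
\langle\f,Z\rangle=(f_0,V)+\eps(f_1,\D V)-(\Div f_2,Q).
\]
With splittings and data we associate the pointwise sizes
\[
|W|=|U|+\eps|\D U|+|\D P^\flat|+|P^\sharp|,\qquad|\f|=|f_0|+|f_1|+|f_2|+\eps|\Div f_2|,
\]
extended by zero outside $\Omega$. Lebesgue-type norms of $W$ and $\f$ refer to these functions.

Appendix~\ref{app} verifies three elementary facts. First, $|\B(W,Z)|\lesssim\tn W_q\tn Z_{q'}$. Second, a datum defines a functional on $Y_\circ^{q'}$ of norm $\lesssim\|\f\|_q$, and every functional $F$ on $Y^{q'}_\circ$ is given by a datum with $\|\f\|_q\lesssim\|F\|_{*,q}$. Third,
\begin{equation}\label{eq:beta}
\beta(Z):=\B((I,0),Z)=\B(Z,(I,0))=\eps\gamma\int_\Gamma\psi_{nn}\qquad\text{satisfies}\qquad\|\beta\|_{*,q}\lesssim\eps^{1/q}.
\end{equation}

\section{Korn inequalities and uniform \texorpdfstring{$L^2$}{L2} estimates}
We start from the algebraic result of \cite{LTT}.

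\begin{lemma}[Korn inequalities]\label{lem:korn}
The space $\mathcal K$ is a finite-dimensional space of polynomials, and
\[
\|\D U\|_2\lesssim\|\A U\|_2+\|\Div U\|_2+\|U\|_2\qquad\forall U\in H^1(\Omega;E).
\]
Let $D$ be a graph domain, $1<q<\infty$, and let $U\in H^1(D;E)$ have bounded support. Then $\|\D U\|_q\lesssim\|\A U\|_q+\|\Div U\|_q$ whenever the right-hand side is finite.
\end{lemma}
\begin{proof}
Suppose that the symbol of $(\A,\Div)$ at $\xi\in\mathbb C^3\setminus\{0\}$ annihilates $(\tau,z)$. Then $\tau^\circ=0$ by \cite[Sec.~3.1]{LTT}, and $z=0$ because $\sym(z\otimes\xi)=0$. Finally, $\tau\xi=0$ gives $\tau=0$. Thus $(\A,\Div)$ is $\mathbb C$-elliptic, and the claims on $\Omega$ follow from \cite{Nec,Smi}.

By Smith's formula \cite{Smi}, $U$ is the convolution of $(\A U,\Div U)$ with a kernel that is homogeneous of degree $-2$, smooth off the origin, and supported in any prescribed cone. Choose the cone so that only values in $D$ enter. The last claim then follows from the Calder\'on--Zygmund theorem.
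\end{proof}

The next lemma replaces the right inverse of the divergence used in \cite{LTT}. It needs no elliptic regularity on $\Omega$.

\begin{lemma}[Sup-condition]\label{lem:sup}
Let $1<q<\infty$ and $P\in L^1(\Omega;\R^4)$. Suppose that $|(P,\Div V)|\le\|V\|_{1,q'}$ for all $V\in C^\infty(\overline\Omega;E)$ with $\pi(V)=0$. Then $[P]_q\lesssim1$.
\end{lemma}
\begin{proof}
Extend $P$ by zero. By Hahn--Banach, $(\stf\D u,\nabla\theta)=h_0+\eps\Div h_1$ in $\R^3$ with $\|h_0\|_q+\|h_1\|_q\lesssim1$. The operator $P\mapsto(\stf\D u,\nabla\theta)$ is elliptic, so Mikhlin's theorem gives a representation of the same kind for $\D P$. Put $P'=(1-\eps^2\Delta)^{-1}P$. Since $P-P'=-\eps^2\Div(1-\eps^2\Delta)^{-1}\D P$, Mikhlin's theorem also gives
\[
\|\D P'\|_{L^q(\R^3)}+\eps^{-1}\|P-P'\|_{L^q(\R^3)}\lesssim1 .
\]
In particular, $\|P'\|_{L^q(\R^3\setminus\Omega)}\lesssim\eps$. The complement of $\Omega$ fills a fixed fraction of every ball centered on $\Gamma$. Poincar\'e's inequality on such balls of radius $2\eps$ yields $\|P'\|_{L^q(\Omega_\eps)}\lesssim\eps$. Hence $P^\flat=\min\{1,\dist(\cdot,\Gamma)/\eps\}P'$ provides the required splitting.
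\end{proof}

\begin{lemma}[Coercivity on the kernel]\label{lem:L2}
If $(U,0)\in X^2$ and $\Div U=0$, then $a(U,U)\gtrsim\tn{(U,0)}_2^2$. For every $\gamma\ge0$ and every datum with $\|\f\|_2<\infty$, there are unique $W\in Y^2_\circ$ and $\mu\in\R$ such that
\begin{equation}\label{eq:circ}
\B(W,Z)=\langle\f,Z\rangle+\mu\int_\Omega\pi(V)\qquad\forall Z\in Y^2.
\end{equation}
They satisfy $\tn W_2+|\mu|\lesssim\|\f\|_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:cpos}, $a(U,U)$ controls $\|\tau^\circ\|_2^2+\|z\|_2^2+\eps^2\|\A U\|_2^2$. Since $\nabla\pi(U)=-\Div\tau^\circ$, Ne\v cas' inequality \cite{Nec} gives $\|\pi-\bar\pi\|_2\lesssim\|\tau^\circ\|_2$. Lemma~\ref{lem:korn}, applied to $U-\bar\pi I$, then controls $\eps\|\D U\|_2$. If $\gamma>0$, the trace inequality \eqref{eq:trace} gives
\[
\eps\bar\pi^2\lesssim\eps\|\tau_{nn}\|^2_{L^2(\Gamma)}+\|U-\bar\pi I\|_{1,2}^2\lesssim a(U,U).
\]
This proves the first claim.

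The norm $\tn\cdot_2$ is uniformly equivalent to a Hilbert norm. Brezzi's theorem \cite{Bre} and Lemma~\ref{lem:sup} therefore give a unique $W\in Y_\circ^2$ that solves the problem for test functions in $Y_\circ^2$, and $\tn W_2\lesssim\|\f\|_2$. Testing with $(I,0)$ determines $\mu$, and \eqref{eq:beta} bounds it.
\end{proof}

\section{The principal part on graph domains}
Let $D$ be a graph domain with Lipschitz constant $L$. Let $\dot H^1(D)$ be the completion of $C_c^\infty(\overline D)$ in the norm $\|\D\cdot\|_2$. For $f,g\in L^2(D)$, consider
\begin{equation}\label{eq:model}
(\A U,\A V)-(P,\Div V)=(f,\D V)\quad\forall V\in\dot H^1(D;E),\qquad\Div U=g .
\end{equation}
Lemma~\ref{lem:korn} gives coercivity on the kernel. Plancherel's theorem, applied to the zero extension of $P$, gives the sup-condition. So there is a unique solution $(U,P)\in\dot H^1\times L^2$, and
\begin{equation}\label{eq:modelq}
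\|\D U\|_q+\|P\|_q\lesssim\|f\|_q+\|g\|_q
\end{equation}
holds for $q=2$. Our aim is to raise the exponent.

\subsection{The endpoint estimate}
After localization, we will meet pairs that satisfy
\begin{equation}\label{eq:loc}
\begin{gathered}
(\A U-f,\A V)-(P,\Div V)=(h,V)\quad\forall V\in\dot H^1(D;E),\qquad\Div U=g,\\
\|(U,f,g)\|_{H^1(D)}+\|(P,h)\|_{L^2(D)}\le1,
\end{gathered}
\end{equation}
where $U,P,f,g,h$ vanish outside a ball of radius $2$. Put $D_t=\{\varphi<x_3<\varphi+t\}$.

\begin{lemma}[Layer estimate]\label{lem:layer}
Under \eqref{eq:loc}, we have $\int_{D_t}|\A U|^2+|P|^2\lesssim t$ for all $t>0$.
\end{lemma}
\begin{proof}
We may assume $t\le1$. Let $J=\A U-f$, and extend $J,P,h$ by zero. Write $\delta_tv=v(\cdot+te_3)-v$. Since $D+te_3\subset D$, we can test with $V=\delta_tU$. This gives
\[
\tfrac12\|\delta_tJ\|^2_{L^2(\R^3)}=-\int_DJ\cdot\delta_tJ=\int_D\big(J\cdot\delta_tf-P\cdot\delta_tg-h\cdot\delta_tU\big)\lesssim t .
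\]
Testing with $V\in C_c^\infty(\R^3;E)$ and taking Fourier transforms gives $|\xi||\hat P|\lesssim|\xi||\hat J|+|\hat h|$. Hence $\|\delta_tP\|_{L^2(\R^3)}^2\lesssim t$ as well. As $J$ and $P$ vanish on $D_t-te_3$, we obtain $\int_{D_t}|J|^2+|P|^2\lesssim t$. Finally, $\int_{D_t}|f|^2\lesssim t\|f\|_{H^1}^2$.
\end{proof}

This estimate alone does not give $L^3$. To go further, we use layer potentials. Let $\mathcal R$ be the class of functions on $\R^3$ of the form
\[
v=v_0+\sum_iG_i*(\phi_i\,\mathrm dS),\qquad v_0\in H^1(\R^3),\quad\phi_i\in L^2(\partial D).
\]
Here the sum is finite, and each $G_i$ is odd, homogeneous of degree $-2$, and smooth off the origin. Only finitely many fixed kernels will occur. The following properties hold with bounds in terms of $\|v_0\|_{H^1}+\sum\|\phi_i\|_2$.
\begin{itemize}
\item[(R1)] $\mathcal R\subset L^3(\R^3)$. This is dual to the trace inequality $\||x|^{-2}*h\|_{L^2(\partial D)}\lesssim\|h\|_{L^{3/2}(\R^3)}$.
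\item[(R2)] $(v-v_0)^*\in L^2(\partial D)$ by the theorem of Coifman, McIntosh, and Meyer \cite{CMM}. Consequently $\int_{D_t}|v|^2\lesssim t$.
\item[(R3)] $\mathcal R$ is preserved by Fourier multipliers that are even, homogeneous of degree $0$, and smooth off the origin. Indeed, they preserve both $H^1(\R^3)$ and the class of kernels.
\end{itemize}
Below, $R_j$ and $R_j'$ stand for homogeneous differential operators of order $j$ with constant coefficients.

\begin{lemma}\label{lem:chain}
Let $y\in\mathcal R$, and let $k\in L^2(\R^3)$ be supported in a ball of radius $2$. Let $v\in L^2(D)$ satisfy $\int_{D_t}|v|^2\lesssim t$. Suppose that in $D$ either
\[
\Delta v=R_2y+R_1k,
\]
or, for some distribution $\varpi$,
\[
\Delta v-\nabla\varpi=R_2y+R_1k,\qquad\dv v=R_1'y+R_0'k .
\]
Then $v$ is the restriction of an element of $\mathcal R$, with the corresponding bound.
\end{lemma}
\begin{proof}
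Solve the same system on $\R^3$ by the Fourier transform. The solution $v_1$ is obtained by applying an even multiplier of degree $0$ to $y$ and a multiplier of degree $-1$ to $k$. The second contribution is in $H^1(\R^3)$ because $k\in L^1\cap L^2$. Thus $v_1\in\mathcal R$ by (R3).

The difference $v_2=v-v_1$ solves the homogeneous system in $D$, so it is biharmonic. By (R2), it is the sum of a function $v_3\in L^2(D)$ and a function whose nontangential maximal function is in $L^2$. Interior estimates bound $|v_2(x)|$ by its mean over a small ball of radius comparable to $d(x)=\dist(x,\partial D)$. Hence $v_2(\cdot+te_3)^*\in L^2(\partial D)$ for each $t>0$. Indeed, by Fubini's theorem, $v_3$ contributes at most $C\int_{d>t/C}|v_3|^2/d<\infty$ to the square of this norm.

By (S2), $v_2(\cdot+te_3)$ is a double layer potential whose density satisfies
\[
\|\phi_t\|_2\lesssim\|v_2\|_{L^2(\partial D+te_3)}.
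\]
Since $\int_{D_t}|v_2|^2\lesssim t$, the right-hand side is bounded along a sequence $t\to0$. A weak limit of the densities represents $v_2$ as a double layer potential, and such potentials belong to $\mathcal R$.
\end{proof}

\begin{lemma}[Endpoint estimate]\label{lem:L3}
Under \eqref{eq:loc}, we have $\|\D U\|_3+\|P\|_3\lesssim1$.
\end{lemma}
\begin{proof}
We write $\equiv_j$ for equality in $D$ up to a term $R_jk$, where $k$ is supported in the given ball and $\|k\|_2\lesssim1$. By Lemma~\ref{lem:layer}, all components of $\A U$ and $P$ satisfy the layer bound required in Lemma~\ref{lem:chain}.

Since $\dv z\in H^1$, the equation for $z$ gives $\frac{12}{25}\Delta z\equiv_0\nabla\theta$. Hence
\[
\Delta\theta\equiv_10,\qquad\Delta\sym\D z\equiv_1\tfrac{25}{12}\D^2\theta .
\]
Lemma~\ref{lem:chain} applies first to $\theta$, with $y=0$, and then to $\sym\D z$, with $y$ the extension of $\theta$ just obtained.

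Next let $T=\Stf\D\tau^\circ$ and $\pi=\pi(U)$. The equation for $\tau$ reads $\Div T\equiv_0\sym\D u$, and its trace is $\dv u\equiv_00$. A direct computation, also contained in \cite[Sec.~3.1]{LTT}, shows that
\[
\Div T=\tfrac13\Delta\tau^\circ+\tfrac25\stf\D\Div\tau^\circ .
\]
As $\Div\tau^\circ+\nabla\pi\in H^1$, we obtain
\begin{equation}\label{eq:tau}
\Delta\tau^\circ\equiv_03\sym\D u+\tfrac65\stf\D^2\pi .
\end{equation}
Taking the divergence gives the Stokes system
\begin{equation}\label{eq:uStokes}
\Delta u+\tfrac65\nabla\Delta\pi\equiv_10,\qquad\dv u\equiv_00 .
\end{equation}
So Lemma~\ref{lem:chain} applies to $u$, with $y=0$.

Now apply $\Stf\D$ to \eqref{eq:tau}. The tensor $\Stf\D\stf\D^2\pi$ differs from $\D^3\pi$ by a linear expression in $\nabla\Delta\pi$, and \eqref{eq:uStokes} converts this into second derivatives of $u$. Thus, for fixed $i,j$, the row $v=(T_{ijl})_{l=1}^3$ satisfies
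\[
\Delta v-\nabla\big(\tfrac65\partial_i\partial_j\pi\big)\equiv_1R_2u,\qquad\dv v\equiv_0(\sym\D u)_{ij}.
\]
Lemma~\ref{lem:chain} applies once more, with $y$ the extension of $u$. By (R1), $\A U$ and $P$ are bounded in $L^3(D)$. Since $g\in H^1\subset L^3$, Lemma~\ref{lem:korn} completes the proof.
\end{proof}

\subsection{From local to global estimates}
We combine Shen's theorem \cite[Thm.~3.1]{Shen} with Gehring's lemma \cite[Ch.~V]{Gia} in the following form.

\begin{lemma}[Shen, Gehring]\label{lem:shen}
Let $S$ be a bounded sublinear operator on $L^2(\R^3)$, and let $t>2$ and $\alpha>1$. Suppose that
\[
|B|^{-1/t}\|Sf\|_{L^t(B)}\le C|B|^{-1/2}\|Sf\|_{L^2(\alpha B)}
\]
for all balls $B$ and all $f$ vanishing on $2\alpha B$. Then there is $\delta>0$ such that $S$ is bounded on $L^q$ for $2\le q<t+\delta$.
\end{lemma}

We also need to recover normal derivatives.

\begin{remark}\label{rem:normal}
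Let $\nu\in\R^3\setminus\{0\}$. Suppose that $(U,P)\in E\times\R^4$ satisfies $U\nu=0$ and
\[
A(U\otimes\nu)\cdot A(V\otimes\nu)=P\cdot V\nu\qquad\forall V\in E.
\]
Taking $V=U$ gives $U=0$ by ellipticity, and then $P=0$. Therefore the interior equations of \eqref{eq:model} and the differentiated constraint can be solved algebraically for $\partial_\nu^2U$ and $\partial_\nu P$. They express all first derivatives of $(\D U,P)$ through the derivatives orthogonal to $\nu$, the interior right-hand side, and $\D g$.
\end{remark}

\begin{proposition}\label{prop:model}
There is $\delta(D)>0$ such that \eqref{eq:modelq} holds for $2\le q<3+\delta(D)$ and $f,g\in L^2\cap L^q$. For each $q_0<\infty$, it holds for $2\le q\le q_0$ if $L$ is small enough in terms of $q_0$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:shen} to $S(f,g)=1_D(|\D U|+|P|)$. The constants in Lemma~\ref{lem:korn}, (S2), (R1), and (R2) are unchanged when $D$ is translated or dilated. So we may take $B$ of radius $1$ and assume that it meets $D$.

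By reflection across the graph and Poincar\'e's inequality, we can subtract a constant from $U$ so that $\|U\|_{L^2(D\cap2B)}\lesssim\|\D U\|_{L^2(D\cap\alpha B)}$, where $\alpha=\alpha(L)\ge2$. Let $\eta\in C_c^\infty(2B)$ equal $1$ on $B$. If the data vanish on $2\alpha B$, then $(\eta U,\eta P)$ solves the equations in \eqref{eq:loc}, with the new right-hand sides
\[
f=A(U\otimes\nabla\eta),\qquad g=U\nabla\eta,\qquad|h|\lesssim(|\D U|+|P|)|\nabla\eta| .
\]
Lemma~\ref{lem:L3} gives the hypothesis of Lemma~\ref{lem:shen} with $t=3$. This proves the first claim.

If $D$ is a half-space, apply the $L^2$ estimate to tangential difference quotients of \eqref{eq:loc}. This bounds the tangential derivatives of $(\D U,P)$ in $L^2(D\cap B)$. The tangential derivatives of $(U,P)$ are again local solutions with zero data, so we can iterate on smaller balls. Remark~\ref{rem:normal} then bounds all derivatives on $D\cap\frac12B$. Hence Lemma~\ref{lem:shen} applies with every $t<\infty$.

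Finally, the map $x\mapsto x-\varphi(x_1,x_2)e_3$ turns \eqref{eq:model} into the half-space problem with additional data of pointwise size $O(L)(|\D U|+|P|)$. For small $L$, the Neumann series converges in $L^2\cap L^q$.
\end{proof}

\section{Uniform well-posedness of the linear R13 equations}
Cover $\Gamma$ by finitely many balls in which $\Omega$ agrees with a rotated graph domain. Let $\delta(\Omega)>0$ be the minimum of $\delta_0(\Omega)$ and the corresponding numbers $\delta(D)$. We call $q\in(1,\infty)$ \emph{admissible} if
\[
\max(q,q')<3+\delta(\Omega)\qquad\text{or}\qquad\Omega\text{ is of class }C^1 .
\]
In the second case, we choose graphs with sufficiently small Lipschitz constants. The problem \eqref{eq:model} is invariant under rotations. So, for admissible $q\ge2$, Proposition~\ref{prop:model} holds in every chart for all exponents in $[2,q]$.

\subsection{Consistency with the limit problem}
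For a datum $\f=(f_0,0,f_2)$, the limit problem is to find $U_0\in L^q(\Omega;E)$ with $\bar\pi(U_0)=0$ and $P_0\in W_0^{1,q}$ such that
\begin{equation}\label{eq:limit}
(MU_0+\D P_0-f_0,V)=0\quad\text{whenever }\bar\pi(V)=0,\qquad\Div U_0=\Div f_2 .
\end{equation}
Write $f_0=(f',f'')$. The first condition says that $\tau^\circ=2\stf(f'-\D u)$, that $z=\frac{15}4(f''-\nabla\theta)$, and that $\dv u-\tr f'$ is constant. Since $2\Div\stf\D u=\Delta u+\frac13\nabla\dv u$, this is the problem in (S1).

The quantity $\eps[\,\cdot\,]_q$ is the $K$-functional of the couple $(L^q,W_0^{1,q})$. Moreover, $[L^q,W_0^{1,q}]_{\varrho_0}=H^{\varrho_0,q}$ because $\varrho_0<1/q$; see \cite{JK}. For admissible $q$, we therefore have
\begin{equation}\label{eq:limitest}
\|U_0\|_q+\|\D P_0\|_q\lesssim\|(f_0,f_2)\|_q,\qquad\eps[U_0]_q\lesssim\eps^{\varrho_0}\|(f_0,f_2)\|_{H^{\varrho_0,q}} .
\end{equation}

\begin{lemma}[Consistency]\label{lem:cons}
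Let $U'\in W_0^{1,q}(\Omega;E)$. Then $\B((U',P_0),Z)=\langle\f,Z\rangle+R(Z)$ for all $Z\in Y_\circ^{q'}$, where
\begin{equation}\label{eq:R}
R(Z)=(M(U'-U_0),V)+\eps^2(\A U',\A V)+\eps c(U',V)-(Q,\Div(U'-U_0)).
\end{equation}
Moreover, $R(I,0)=0$ and
\[
\|R\|_{*,q}\lesssim\|U'-U_0\|_q+\eps\|\D U'\|_q+\eps\|\Div f_2\|_q .
\]
The infimum over $U'$ of the sum of the first two terms is $\eps[U_0]_q$.
\end{lemma}
\begin{proof}
The formula follows from $-(P_0,\Div V)=(\D P_0,V)$. Since $U'$ vanishes on $\Gamma$, integration by parts gives $|c(U',V)|\lesssim\|\D U'\|_q\|(\psi^\circ,w)\|_{q'}$. In the last term of \eqref{eq:R}, split $Q=Q^\flat+\eps Q^\sharp$ and integrate by parts against $Q^\flat$.
\end{proof}

\subsection{Estimates above the mean free path}
For $0<\ell\le\eps_*$, let $B_j$ be the balls of radius $\ell$ with centers in $\ell\mathbb Z^3$ that meet $\Omega$. They cover $\Omega$. For $q\ge2$, define
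\[
\am v_\ell=\Big(\sum_j\ell^{3-3q/2}\|v\|_{L^2(B_j\cap\Omega)}^q\Big)^{1/q}.
\]
H\"older's inequality gives $\|v\|_2\lesssim\am v_\ell\lesssim\|v\|_q$. If each $v_j$ is supported in $4B_j$, bounded overlap gives
\begin{equation}\label{eq:overlap}
\am{\textstyle\sum_jv_j}_\ell^q\lesssim\sum_j\ell^{3-3q/2}\|v_j\|_2^q .
\end{equation}

\begin{lemma}\label{lem:large}
Let $q\ge2$ be admissible. The solution of \eqref{eq:circ} has a splitting with $\am W_\eps\lesssim\|\f\|_q$.
\end{lemma}
\begin{proof}
Let $\ell=\Lambda\eps$, where $\Lambda\ge1$ will be fixed independently of $\eps$. If $\ell>1$, then $\eps$ is bounded below and Lemma~\ref{lem:L2} suffices. So assume $\ell\le1$.

We claim that, for each datum with $\am\f_\ell=1$, there are $W'\in Y^2_\circ$ with a splitting and a datum $\f'$ such that
\begin{equation}\label{eq:claim}
\B(W',\cdot)=\langle\f-\f',\cdot\rangle\ \text{ on }Y_\circ^2,\qquad\am{W'}_\ell\le C,\qquad\am{\f'}_\ell\le\tfrac12 .
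\end{equation}
Granting this, iterate and sum the geometric series. By uniqueness, the sum is $W$, so $\am W_\ell\le2C\am\f_\ell$ for every datum. The lemma follows because $\am W_\eps\le C_\Lambda\am W_\ell$. In the proof of \eqref{eq:claim}, implied constants do not depend on $\Lambda$.

\emph{Step 1: local solutions.} Take a partition of unity $\phi_j\in C_c^\infty(B_j)$ on $\Omega$, and cutoffs $\eta_j\in C_c^\infty(2B_j)$ with $\eta_j=1$ on $B_j$. Their derivatives of order $i$ are $O(\ell^{-i})$. Put $\omega_j=\|\f\|_{L^2(B_j)}$, so that $\sum\ell^{3-3q/2}\omega_j^q=1$.

Let $(W_j,\mu_j)$ solve \eqref{eq:circ} with the datum $\phi_j\f$. Since $\eps\le\ell$, we have $\|\phi_j\f\|_2\lesssim\omega_j$. Lemma~\ref{lem:L2} and the embedding $H^1_0\subset L^6$ give a splitting with
\[
\|W_j\|_2+|\mu_j|+\ell^{-1}\|P_j^\flat\|_{L^2(2B_j)}\lesssim\omega_j .
\]
Hence $W^{(1)}=\sum\eta_jW_j$ satisfies $\am{W^{(1)}}_\ell\lesssim1$. Testing the equation for $W_j$ with $\eta_jZ$ gives
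\begin{align*}
\B(\eta_jW_j,Z)-\langle\phi_j\f,Z\rangle
={}&a(\eta_jU_j,V)-a(U_j,\eta_jV)+\eps(P_j^\sharp\otimes\nabla\eta_j,V)\\
&+\big(P_j^\flat\otimes\nabla\eta_j+\tfrac13\mu_j\eta_jI,\,V\big)-(U_j\nabla\eta_j,Q).
\end{align*}
In the first line, the boundary terms cancel, and each remaining term contains the factor $\eps\nabla\eta_j$. This line is thus given by a datum of pointwise size $\lesssim\Lambda^{-1}|W_j|1_{2B_j}$.

To treat the last term, extend $U_j\nabla\eta_j$ by zero. If $2B_j\subset\Omega$, its integral equals $-\int\Div(\phi_jf_2)=0$. Otherwise $|3B_j\setminus\Omega|\gtrsim\ell^3$, and we make the integral zero by adding a constant on $3B_j\setminus\Omega$. In both cases, Bogovski\u\i's operator on the ball \cite{Gal} gives $k_{j,2}\in H_0^1(3B_j)$ with
\[
\Div k_{j,2}=U_j\nabla\eta_j\ \text{ in }\Omega,\qquad\|\D k_{j,2}\|_2\lesssim\omega_j/\ell .
\]
So the second line is given by a datum $(k_{j,0},0,k_{j,2})$, where $k_j=(k_{j,0},k_{j,2})\in H_0^1(3B_j)$ satisfies
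\[
\|k_j\|_2+\ell\|\D k_j\|_2\lesssim\omega_j .
\]

\emph{Step 2: a global correction.} Mollify $\sum k_j$ at scale $\lambda\ell$, with $0<\lambda<1$, and call the result $k=(k_0,k_2)$. By Step~1 and \eqref{eq:overlap},
\[
\B(W^{(1)},\cdot)=\langle\f+(k_0,0,k_2)+\mathbf r,\cdot\rangle,\qquad\am{\mathbf r}_\ell\lesssim\lambda+\Lambda^{-1}.
\]
Young's inequality and bounded overlap give $\|k\|_q+\ell\|\D k\|_q\le C_\lambda$. Hence $\|k\|_{H^{\varrho_0,q}}\le C_\lambda\ell^{-\varrho_0}$. Solve \eqref{eq:limit} with the datum $(k_0,0,k_2)$. By \eqref{eq:limitest} and Lemma~\ref{lem:cons}, there is $W^{(2)}=(U',P_0)$ with $\|W^{(2)}\|_q\le C_\lambda$ whose residual satisfies $\|R\|_{*,q}\le C_\lambda\Lambda^{-\varrho_0}$.

Let $\bar\pi$ be the mean pressure of $W^{(1)}-W^{(2)}$, so that $|\bar\pi|\le C_\lambda$. Set
\[
W'=W^{(1)}-W^{(2)}-\bar\pi\,(I,0)\in Y_\circ^2 .
\]
By \eqref{eq:beta} and $\eps\le1/\Lambda$, the last term produces a residual of norm at most $C_\lambda\Lambda^{-1/q}$. Represent this residual and $R$ by data in $L^q$. Altogether,
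\[
\am{\f'}_\ell\le C\lambda+C_\lambda\Lambda^{-\varrho_0}.
\]
Choosing first $\lambda$ and then $\Lambda$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Estimates below the mean free path}

\begin{lemma}\label{lem:small}
Let $q\ge2$ be admissible. The solution of \eqref{eq:circ} satisfies $\tn W_q\lesssim\|\f\|_q$.
\end{lemma}
\begin{proof}
Absorb $\mu$ into $f_0$, and use the splitting from Lemma~\ref{lem:large}. Let $B$ be a ball of radius $\kappa\eps$ centered in $\Omega$. We fix $\kappa>0$ so small that $\Omega\cap4B=D\cap4B$, where $D$ is one of our graph domains or a half-space containing $4B$.

If $4B\subset\Omega$, let $P_B$ be the mean of $P^\flat$ over $4B$. Otherwise let $P_B=0$. In both cases, Poincar\'e's inequality shows that $\tilde P=(P-P_B)/\eps$ satisfies
\[
\|\tilde P\|_{L^2(\Omega\cap4B)}\lesssim\|W\|_{L^2(8B)} .
\]
For test functions supported in $4B$, we may replace $P$ by $\eps\tilde P$ in the equation.

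Dilate space by $1/\eps$. For $\eta\in C_c^\infty(4B)$, testing with $\eta V$ gives
\begin{equation}\label{eq:cut}
\big|(\A(\eta U),\A V)-(\eta\tilde P,\Div V)\big|\lesssim\int_{D\cap\operatorname{supp}\eta}(|U|+|\f|)(|V|+|\D V|)+(|\D U|+|\tilde P|)|V| .
\end{equation}
Here the boundary term was estimated by the $W^{1,1}$ trace inequality for $|\eta U||V|$. We also have $|\Div(\eta U)|\lesssim|U|+|\f|$.

Suppose that $(U,\tilde P)$ is controlled in $W^{1,t_0}\times L^{t_0}$ near $\operatorname{supp}\eta$. Let $2\le t_0\le t\le q$ with $\frac1{t_0}-\frac1t<\frac13$. Then $U\in L^t$ on $D\cap\operatorname{supp}\eta$ by Sobolev's inequality. The cone property gives $|V|\lesssim|x|^{-2}*(1_D|\D V|)$ for $V\in C_c^\infty(\overline D)$, and therefore
\[
\|V\|_{L^{t_0'}(D\cap4B)}+\|\D V\|_{L^{t'}(D\cap4B)}\lesssim\|\D V\|_{L^2(D)+L^{t'}(D)} .
\]
By \eqref{eq:cut} and Hahn--Banach, $(\eta U,\eta\tilde P)$ solves \eqref{eq:model} with data controlled in $L^2\cap L^t$. Proposition~\ref{prop:model} then controls it in $W^{1,t}\times L^t$.

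Two such steps, $2\to\min(q,4)\to q$, give in the original variables
\[
\|(U,\eps\D U)\|_{L^q(\Omega\cap B)}\lesssim\eps^{3/q-3/2}\|W\|_{L^2(8B)}+\|\f\|_{L^q(4B)} .
\]
Sum the $q$-th powers over a cover with bounded overlap and apply Lemma~\ref{lem:large}. This yields $\|U\|_{1,q}\lesssim\|\f\|_q$. The equation and Lemma~\ref{lem:sup} then give $[P]_q\lesssim\|\f\|_q$.
\end{proof}

\subsection{The main result}

\begin{theorem}[Uniform well-posedness]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $\chi>0$, and $\gamma\ge0$. Let $q$ be admissible; this includes $\frac32\le q\le3$ in all cases, and $1<q<\infty$ if $\Omega$ is $C^1$. Then there is $C=C(\Omega,q,\chi,\gamma)$ such that, for every $\eps\in(0,\infty)$ and every $F\in(X^{q'})'$, problem \eqref{eq:weak} has a unique solution $W\in X^q$, and
\begin{equation}\label{eq:main}
C^{-1}\|F\|_{*,q}\le\tn W_q\le C\|F\|_{*,q}.
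\end{equation}
For each $q\in(1,\infty)\setminus[\frac32,3]$, there is a bounded Lipschitz domain on which this conclusion fails.
\end{theorem}
\begin{proof}
\emph{Step 1: zero mean pressure, $\eps\le\eps_*$.} Let $\mathcal L_\circ:Y^q_\circ\to(Y_\circ^{q'})'$ be the operator defined by $\B$. For $q\ge2$, it is injective by Lemma~\ref{lem:L2}. By Lemma~\ref{lem:small}, it is onto and has a uniformly bounded inverse. The same holds for the transposed form, and duality gives the case $q<2$. The inverses for different exponents agree, since the spaces are nested. This settles the case $\gamma=0$.

\emph{Step 2: $\gamma>0$, $\eps\le\eps_*$.} Put $W_*=(U_*,P_*)=(I,0)-\mathcal L_\circ^{-1}\beta\in Y^2\cap Y^q$. Then $\B(W_*,\cdot)$ vanishes on test functions with zero mean pressure. In particular, $\Div U_*=0$. We also have $\bar\pi(U_*)=1$, and $\tn{W_*}_q\lesssim\eps^{1/q}$ by \eqref{eq:beta}. Lemma~\ref{lem:L2} gives
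\[
\beta(W_*)=\B(W_*,W_*)=a(U_*,U_*)\gtrsim\eps .
\]
Hence the unique solution of \eqref{eq:weak} is
\[
W=\mathcal L_\circ^{-1}F+\frac{F(I,0)-\beta(\mathcal L_\circ^{-1}F)}{\beta(W_*)}\,W_* .
\]
The numerator is $O(\eps^{1/q'})\|F\|_{*,q}$. As $\frac1{q'}-1+\frac1q=0$, this proves the upper bound in \eqref{eq:main}. The lower bound is the continuity of $\B$.

\emph{Step 3: large $\eps$.} Write
\[
U=\eps^{-1}U_1+\eps^{-1/2}U_2,\qquad P=\eps P_1,
\]
with $U_2\in\mathcal K$ and $U_1$ orthogonal to $\mathcal K$ in the $L^2$-pairing. Decompose $Z$ in the same way. The norm \eqref{eq:normlarge} is uniformly equivalent to $\|U_1\|_{W^{1,q}}+\|U_2\|_q+\|P_1\|_q$. In these norms,
\[
\B(W,Z)=\big[(\A U_1,\A V_1)-(P_1,\Div V_1)-(Q_1,\Div U_1)\big]+c(U_2,V_2)+O(\eps^{-1/2}).
\]

On $X^q\times X^{q'}$, the form in brackets is a compact perturbation of $\B$ at $\eps=1$. It is therefore Fredholm of index zero. For $q\ge2$, its kernel is $\mathcal K\times\{0\}$, by testing and Lemma~\ref{lem:sup}. Its range annihilates the same space. So it is invertible on the chosen complements, and by duality this also holds for $q<2$.

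Next, $c$ is positive definite on $\mathcal K$. Indeed, if $U\in\mathcal K$ and $c(U,U)=0$, then $\tau^\circ$ and $z$ vanish on $\Gamma$ by \eqref{eq:cpos}. Their zero extensions are annihilated by elliptic operators, so they vanish. Then $\pi(U)$ is constant, and it is zero by \eqref{eq:cpos} or by the mean value condition.

A Neumann series now proves \eqref{eq:main} for $\eps\ge\eps_1(\Omega,q,\chi,\gamma)\ge1$. Steps 1 and 2 with $\eps_*=\eps_1$ cover the remaining values.

\emph{Step 4: sharpness.} Suppose that the conclusion holds for some $\Omega$ and $q$. For $\theta\in C_c^\infty(\Omega)$, take $U=(0,-\frac{15}4\nabla\theta)$ and $P=(0,\theta)$. As in Lemma~\ref{lem:cons},
\[
\|\B(W,\cdot)\|_{*,q}\lesssim\|\Delta\theta\|_{W^{-1,q}}+\eps\|\D^2\theta\|_q .
\]
Letting $\eps\to0$ in \eqref{eq:main} gives $\|\nabla\theta\|_q\lesssim\|\Delta\theta\|_{W^{-1,q}}$. The transposed operator is uniformly invertible on $X^{q'}$, so the same inequality holds for $q'$. Thus the Dirichlet Laplacian is an isomorphism for both exponents. If $\max(q,q')>3$, this is false on the domain given by (S4).
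\end{proof}

\begin{remark}[Unweighted norms]
For $q=2$ and $\eps\le1$, Theorem~\ref{thm:main} implies, in the notation of \cite{LTT},
\[
\|(\sigma,s,p)\|_{H^1}+\|(u,\theta)\|_{L^2}\lesssim\eps^{-1}\big(\|\mathcal F\|_{\mathrm V'}+\|\mathcal G\|_{\mathrm Q'}\big).
\]
The power is optimal: in Theorem~\ref{thm:limit}(a) below, $\mathcal F=0$ and $\mathcal G=-\eps g$ with $g\ne0$ produce a nonzero limit. The bound in \cite[Sec.~4.3]{LTT} contains the factor $\|\mathcal A\|^2/\alpha_0$, where $\alpha_0$ is the coercivity constant. This factor is at least of order $\eps^{-3}$, since $\|\mathcal A\|\gtrsim\eps^{-1}$ and rapidly oscillating solenoidal heat fluxes give $\alpha_0\lesssim\eps$.
\end{remark}

\section{Regularity and the hydrodynamic limit}
For the physical data \eqref{eq:phys}, extend $P^{\rm w}$ to $W^{1,q}(\Omega)$. Then $(U,P-P^{\rm w})$ solves \eqref{eq:weak} with the datum
\begin{equation}\label{eq:physdatum}
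f_0=\tfrac m3I-\D P^{\rm w},\qquad f_1=0,\qquad\Div f_2=g .
\end{equation}
We call the data \emph{compatible} if $\int_\Omega m=\int_\Gamma(u_n^{\rm w}-\gamma p^{\rm w})$, which means $\langle\f,(I,0)\rangle=0$. For $\gamma=0$, this is conservation of mass. For $\gamma>0$, it can always be arranged by adding the same constant to $p$ and $p^{\rm w}$.

\subsection{Higher regularity}

\begin{theorem}[Regularity]\label{thm:reg}
Let $\Omega$ be smooth, $1<q<\infty$, $k\ge1$, and $\eps\le\eps_*$. Let $F=\langle\f,\cdot\rangle$ with $f_0\in W^{k-1,q}$, $f_1\in W^{k,q}$, and $g=\Div f_2\in W^{k,q}$. Then the solution of \eqref{eq:weak} belongs to $W^{k+1,q}\times W^{k,q}$, and
\[
\eps\|\D U\|_{k,q}+\|\D P\|_{k-1,q}\lesssim\|F\|_{*,q}+\|f_0\|_{k-1,q}+\|f_1\|_{k,q}+\eps\|g\|_{k,q}.
\]
In particular, for compatible physical data,
\[
\|(u,\theta)\|_{W^{1,q}}+\eps^{-1}\|(\sigma,s,p-\bar p)\|_{2,q}\lesssim\|P^{\rm w}\|_{W^{1,q}}+\|m\|_q+\|g\|_{W^{-1,q}}+\eps\|g\|_{1,q},
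\]
where $\bar p$ is the mean of $p$.
\end{theorem}
\begin{proof}
Let $\nu$ be a smooth extension of $n$. We convert boundary integrals into volume integrals by $\int_\Gamma v=\int_\Omega\dv(v\nu)$. Inserting a smooth cutoff to $\Omega_\eps$ in this formula represents $\beta$ by a datum $(f_0,f_1,0)$ whose $\|\cdot\|_{k,q}$-norms are $O(\eps^{1/q})$. Since $\eps^{1/q}|\bar\pi|\lesssim\|F\|_{*,q}$, we may subtract the mean pressure.

It therefore suffices to prove $E_k(W)\lesssim d_k(\f)$ for $W=\mathcal L_\circ^{-1}\f$, where
\begin{align*}
E_k(W)&=\|U\|_{k+1,q}+[P]_q+\|\D P\|_{k-1,q},\\
d_k(\f)&=\|f_0\|_{\max(k-1,0),q}+\|f_1\|_{k,q}+\|g\|_{W^{-1,q}}+\eps\|g\|_{k,q}.
\end{align*}
The last term of $E_0$ is omitted. The case $k=0$ is Step~1 of the previous proof. Assume the claim for $k-1$, and let $d_k(\f)\le1$. Then $E_{k-1}(W)\lesssim1$. As in \eqref{eq:circ}, after adding a bounded constant to $f_0$, the equation holds for all $Z\in Y^{q'}$.

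\emph{Tangential derivatives.} Let $\xi\in C_c^\infty(\R^3;\R^3)$ be tangent to $\Gamma$, with flow $\Phi_t$. Test with $(V\circ\Phi_{-t},0)$, change variables, and compose the constraint with $\Phi_t$. This shows that $W\circ\Phi_t$ solves a problem whose coefficients depend smoothly on $(t,x)$ and are those of $\B$ at $t=0$.

The quotients $\eps(W\circ\Phi_t-W)/t$ thus solve the original problem, with right-hand sides made of difference quotients of the coefficients and the data. We keep the term with $f_0$ in the form $\eps(f_0,V\circ\Phi_{-t}-V)/t$. These right-hand sides are bounded in $(Y_\circ^{q'})'$, and the mean pressures are $\lesssim\eps\|\D U\|_q$. By the case $k=0$, the limit $\dot W=\eps\partial_\xi W$ belongs to $Y^q$. Its datum is a sum of uniformly smooth multiples of the following fields:
\[
\dot f_0:\ U,\ \eps\D U;\qquad\dot f_1:\ f_0,\ f_1,\ \eps\D f_1,\ U,\ \eps\D U,\ P;\qquad\dot g:\ \eps\partial_\xi g,\ \eps\D U .
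\]
Hence $d_{k-1}(\dot\f)\lesssim1$. After subtracting the bounded mean pressure as above, the induction hypothesis gives $E_{k-1}(\dot W)\lesssim1$.

We also need $\|\partial_\xi P\|_q\lesssim1$, without a factor $\eps$. Take nearly optimal splittings of $P$ and $\dot P$, and put $v=\dot P^\flat/\eps$. Then
\[
\eps\|\D v\|_q\lesssim1,\qquad v=\partial_\xi P^\flat-\dot P^\sharp+\eps\partial_\xi P^\sharp .
\]
The identity holds in $\R^3$ for the zero extensions, because $\Phi_t$ preserves $\Omega$. Let $\rho_\eps$ be a mollifier at scale $\eps$. The identity bounds $\|\rho_\eps*v\|_q$, and the inequality bounds $\|v-\rho_\eps*v\|_q$. So $\partial_\xi P=v+\dot P^\sharp$ is bounded in $L^q$. Together with the bound on $E_{k-1}(\dot W)$, this gives
\begin{equation}\label{eq:tang}
\|\partial_\xi(\eps^2\D U,P)\|_{k-1,q}\lesssim1 .
\end{equation}

\emph{Normal derivatives.} In the interior, $(\eps^2U,P)$ solves the equations of \eqref{eq:model} with a right-hand side that is linear in $f_0$, $\eps\D f_1$, $U$, and $\eps\D U$. The differentiated constraint has right-hand side $\eps^2\D g$. All these fields are bounded in $\|\cdot\|_{k-1,q}$.

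Finitely many fields $\xi$ span all directions away from $\Gamma$, and all directions orthogonal to $\nu$ near $\Gamma$. Remark~\ref{rem:normal} and \eqref{eq:tang} therefore give $\|\D(\eps^2\D U,P)\|_{k-1,q}\lesssim1$. Hence $E_k(W)\lesssim1$.

The last assertion follows from the case $k=1$, \eqref{eq:physdatum}, and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Convergence to the Stokes--Fourier system}
Fix compatible data $m,g\in L^q$ and $P^{\rm w}\in W^{1,q}$, and let $\eps\le1$. Let $W_\eps=(U_\eps,P_\eps)$ solve \eqref{eq:weak} with \eqref{eq:phys}. Let $W_0=(U_0,P_0)$ solve \eqref{eq:SF} with $\bar\pi(U_0)=0$. We measure the error by
\[
\mathcal E_q=\|U_\eps-\bar\pi(U_\eps)I-U_0\|_q+\eps\|\D U_\eps\|_q+[P_\eps-P_0]_q .
\]

\begin{theorem}[Hydrodynamic limit]\label{thm:limit}
\leavevmode
\begin{enumerate}
\item[(a)] For admissible $q$, we have $\mathcal E_q\lesssim\eps[U_0]_q+\eps\|g\|_q$, and this tends to zero as $\eps\to0$.
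\item[(b)] Let $\Omega$ be Lipschitz and $q=2$, or let $\Omega$ be smooth and $1<q<\infty$. If $\|g\|_q+\|m\|_{W^{1,q}}+\|P^{\rm w}\|_{W^{2,q}}\le1$, then
\[
\mathcal E_q\lesssim\eps^{1/q},\qquad\|P_\eps-P_0\|_q\lesssim\eps .
\]
\item[(c)] Neither exponent in (b) can be improved, even for constant data in a ball.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $W'=(U',P_0)$ with $U'\in W_0^{1,q}$. By \eqref{eq:physdatum}, Lemma~\ref{lem:cons}, and compatibility, $\B(W'-W_\eps,\cdot)=R$ on $X^{q'}$. If $\gamma=0$, subtracting the mean pressure of $W'$ does not affect this identity. Now apply Theorem~\ref{thm:main} and minimize over $U'$. Convergence follows from the density of $W_0^{1,q}$ in $L^q$.

(b) We first show that
\begin{equation}\label{eq:U0layer}
\|U_0\|_{L^q(\Omega_{2\eps})}+\eps\|\D U_0\|_{L^q(\Omega\setminus\Omega_\eps)}\lesssim\eps^{1/q}.
\end{equation}
This holds for any field that is bounded in $W^{1,q}$, so (S1) settles the smooth case. In the Lipschitz case, extend $m$ and $g$ and subtract a whole-space solution, which lies in $H^1(\Omega)\times H^2(\Omega)$. The remainder solves the homogeneous equations with Dirichlet data in $H^1(\Gamma)$. By (S3), its flux $\tilde U$ satisfies $\int_{\Omega_t}|\tilde U|^2\lesssim t$. Interior estimates give $\int_{\Omega_{2t}\setminus\Omega_t}|\D\tilde U|^2\lesssim1/t$, and a dyadic sum proves \eqref{eq:U0layer}.

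Let $\zeta$ vanish on $\Omega_\eps$ and equal $1$ outside $\Omega_{2\eps}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\lesssim1/\eps$. Take $U'=\zeta U_0$. Then $\|R\|_{*,q}+\mathcal E_q\lesssim\eps^{1/q}$.

For the second estimate, let $\|h\|_{q'}=1$. Let $Z_\eps$ solve the transposed R13 problem with data $m=0$, $P^{\rm w}=0$, $g=h$. Let $(V_0,Q_0)$ solve \eqref{eq:SF} with the same data, and put $V'=\zeta V_0$ and $Z'=(V',Q_0)$. By the part already proved, $Z_\eps-Z'$ has norm $O(\eps^{1/q'})$ up to a multiple of $(I,0)$. Hence
\[
(h,P_\eps-P_0)=\B(W'-W_\eps,Z_\eps)=R(Z_\eps)=R(Z')+O(\eps).
\]
Since $MV_0+\D Q_0$ is orthogonal to $E$, formula \eqref{eq:R} gives
\[
R(Z')=(M(U'-U_0),V'-V_0)+\eps^2(\A U',\A V')+\eps c(U',V').
\]
The first two terms are $O(\eps)$ by \eqref{eq:U0layer} and its analogue for $V_0$. For fields that vanish on $\Gamma$, we have $(\psi^\circ,\D z)=-(\Div\psi,z)-(\pi(V),\dv z)$, and likewise with $U$ and $V$ exchanged. Therefore
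\[
\eps|c(U',V')|\lesssim\eps\int_\Omega\big(|\Div V'||U'|+|\Div U'||V'|\big)\lesssim\eps+\int_{\Omega_{2\eps}}|U_0||V_0|\lesssim\eps .
\]
Taking the supremum over $h$ proves (b).

(c) In the unit ball, take $m=0$, $P^{\rm w}=0$, and $g=(0,3)$. Then $U_0=(0,x)$ and $P_0=(0,\frac2{15}(1-|x|^2))$. For $V=(0,(1-\zeta)x)$, we have
\[
\B(W_0-W_\eps,(V,0))=\eps^2(\A U_0,\A V)+\eps c(U_0,V)=\frac{\eps|\Gamma|}{2\chi}+O(\eps^2).
\]
As $\beta(V,0)=0$, the left-hand side is $\lesssim(\mathcal E_q+\eps)\eps^{1/q'}$. So $\mathcal E_q\gtrsim\eps^{1/q}$ for small $\eps$.

Moreover, $(g,P_\eps)=a(U_\eps,U_\eps)$ and $(g,P_0)=(MU_0,U_\eps)=(MU_0,U_0)$. Thus
\[
(g,P_\eps-P_0)=(M(U_\eps-U_0),U_\eps-U_0)+\eps^2\|\A U_\eps\|_2^2+\eps c(U_\eps,U_\eps).
\]
By \eqref{eq:cpos}, \eqref{eq:trace}, and the classical Korn inequality,
\[
\eps\|x\|^2_{L^2(\Gamma)}\lesssim\eps\|z_\eps\|^2_{L^2(\Gamma)}+\|z_\eps-x\|_{1,2}^2\lesssim(g,P_\eps-P_0)+\eps^2 .
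\]
Hence $\|P_\eps-P_0\|_1\gtrsim\eps$ for small $\eps$.
\end{proof}

\section{Conclusion and future work}
The linear R13 equations are well-posed uniformly in the Knudsen number. On the class of Lipschitz domains, the range of exponents is the same as for their Stokes--Fourier limit. On smooth domains, solutions gain the full regularity allowed by the data, and the limit is attained with optimal rates.

Our constants depend on $\chi$ and $\gamma$, so the specular limit $\chi\to0$ is not covered. Neither are non-Maxwell molecules or the nonlinear equations. On the numerical side, \eqref{eq:main} with $q=2$ identifies norms in which one can look for discretizations and preconditioners that are robust in $\mathrm{Kn}$.

\appendix
\section{Continuity and representation of the data}\label{app}
Let $\eps\le\eps_*$. The $W^{1,1}$ trace theorem, applied to $|v|^q$, and Young's inequality give
\begin{equation}\label{eq:trace}
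\eps^{1/q}\|v\|_{L^q(\Gamma)}\lesssim\|v\|_{1,q}.
\end{equation}
With H\"older's inequality, this yields $|a(U,V)|\lesssim\|U\|_{1,q}\|V\|_{1,q'}$. It also yields \eqref{eq:beta}, because $\beta(I,0)=\eps\gamma|\Gamma|$. For any splitting,
\[
(P,\Div V)=-(\D P^\flat,V-\bar\pi(V)I)+(P^\sharp,\eps\Div V).
\]
Separating the mean pressures by means of \eqref{eq:beta}, we conclude that $|\B(W,Z)|\lesssim\tn W_q\tn Z_{q'}$. The same integration by parts gives $|\langle\f,Z\rangle|\lesssim\|\f\|_q\tn Z_{q'}$ on $Y_\circ^{q'}$.

Conversely, let $F$ be a functional of norm at most $1$ on $Y^{q'}_\circ$. Hahn--Banach gives $F(V,0)=(f_0,V)+\eps(f_1,\D V)$ with $\|f_0\|_q+\|f_1\|_q\lesssim1$. Since $[Q]_{q'}\le\eps^{-1}\|Q\|_{q'}$, we have $F(0,Q)=-(g,Q)$ with $\eps\|g\|_q\le1$. Since $[Q]_{q'}\le\|\D Q\|_{q'}$ on $W_0^{1,q'}$, we also have $g=\Div f_2$ with $\|f_2\|_q\le1$.

\end{document}
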